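# Almost sure clustering in anisotropic self-attention dynamics with layer normalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-time behavior of self-attention dynamics on the unit sphere when the query-key matrix and the value matrix both equal a positive semi-definite matrix $D$. We assume that the largest eigenvalue of $D$ exceeds an absolute constant, or that it exceeds the second eigenvalue by at least $1/2$. Then, for almost every initial configuration, each token converges to $z$ or $-z$, where $z$ is a leading eigenvector. The thresholds depend neither on the dimension nor on the number of tokens, so every nonzero $D$ is covered at all sufficiently low temperatures.

The result follows from a classification of the stable stationary measures of the interaction energy. We also determine when two clusters can occur and, for a simple leading eigenvalue, prove convergence of the mean-field equation for Baire-generic initial measures.

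**Keywords:** Transformer architectures, self-attention dynamics, interaction energies, clustering, strict saddles

## 1 Introduction

Tokens passing through many self-attention layers tend to form clusters. In the model of Geshkovski, Letrouit, Polyanskiy and Rigollet [7], the tokens are interacting particles on a sphere. If the query-key matrix and the value matrix equal one symmetric matrix $D$, the particles follow a gradient flow of
$$\mathcal E(\mu)=\iint e^{x\cdot Dy}\,d\mu(x)\,d\mu(y).$$
Burger, Kabri, Korolev, Roith and Weigand [2] made this structure rigorous for measures. They proved convergence to stationary points along subsequences and identified the global maximizers for semi-definite $D$. Their experiments end in one cluster or in two antipodal clusters on a leading eigenvector. There are many other stationary points, however, and the question is whether any of them attracts the dynamics.

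For $D=\beta\,\mathrm{Id}$ with $\beta>0$, almost every configuration converges to a single cluster. In dimension at least three this follows from a second-variation argument of Markdahl, Thunberg and Gonçalves [12], see [4, 7]. On the circle it is due to Polyanskiy, Rigollet and Yao [13]. Chen, Lin, Polyanskiy and Rigollet [3] carry the second-variation argument over to matrices whose leading eigenvalue has multiplicity at least three.

Less is known for a typical matrix, whose leading eigenvalue is simple. Kuehn and Yoon [9] characterize the local stability of states on a single eigendirection. They prove convergence to the leading eigenvector for initial data in a one-sided cone. Alcalde, Bungert, Riedl and Roith [1] describe the low-temperature dynamics up to times of order $\log\beta$. For suitable weights they conjecture a later phase governed by the spectrum of the value matrix. For general weights, Li and Altafini [10] report numerically stable clustered equilibria that still lack an analytical description.

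In this paper we prove a clustering theorem for anisotropic matrices that holds for almost all initial data and needs no assumption on multiplicities. Two features separate this problem from the isotropic one.

* Two-cluster states can be stable, and they change stability as the masses vary. An instability argument must therefore degenerate exactly at these states.
* Without a spectral gap, no inequality for individual pairs of tokens can suffice (Example 3.4). Pairs at short distance have to be controlled through the tokens around them.

Section 2 computes variations of the energy. Section 3 treats matrices with a spectral gap by a sum-of-squares identity, and Section 4 removes the gap. Section 5 derives the consequences for the dynamics, and Section 6 lists what remains open.

### 1.1 The model

Let $\mathcal S$ be the unit sphere in $\mathbb R^n$, $n\ge2$, and let $P_x^\perp=\mathrm{Id}-xx^T$. The mean-field dynamics is
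$$\partial_t\mu_t+\operatorname{div}(\mathsf V[\mu_t]\mu_t)=0,\qquad 
\mathsf V[\mu](x)=P_x^\perp\,\frac{\int e^{x\cdot Dy}Dy\,d\mu(y)}{\int e^{x\cdot Dy}\,d\mu(y)}.\tag{1.1}$$
For empirical measures it reduces to
$$\dot X_i=P_{X_i}^\perp\,\frac{\sum_j e^{X_i\cdot DX_j}DX_j}{\sum_j e^{X_i\cdot DX_j}},\qquad i=1,\dots,N.\tag{1.2}$$
The energy $\mathcal E$ is non-decreasing along solutions. Up to a change of time, an inverse temperature $\beta$ replaces $D$ by $\beta D$. We denote the eigenvalues of $D$ by $\lambda_1\ge\dots\ge\lambda_n$.

**Definition 1.1.** For $\mu\in\mathcal P(\mathcal S)$ and a bounded Borel tangent field $V$, let $\mu^\tau$ be the push-forward of $\mu$ under $x\mapsto\exp_x(\tau V(x))$. We call $\mu$ *stationary* if $\frac{d}{d\tau}\mathcal E(\mu^\tau)|_{\tau=0}=0$ for all $V$. We call it *stable* if, in addition, $\mathcal Q(V):=\frac{d^2}{d\tau^2}\mathcal E(\mu^\tau)|_{\tau=0}\le0$ for all $V$.

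### 1.2 Main result

**Theorem 1.2.** *There is an absolute constant $\Lambda$ with the following property. Let $D$ be symmetric and positive semi-definite, in any dimension $n\ge2$, and suppose that*
$$\lambda_1\ge\Lambda\qquad\text{or}\qquad\lambda_1-\lambda_2\ge\tfrac12.\tag{1.3}$$

*(a) Every stable measure has the form $\kappa\delta_z+(1-\kappa)\delta_{-z}$ with $\kappa\in[0,1]$ and $Dz=\lambda_1z$.*

*(b) For every $N$ and almost every $X(0)\in\mathcal S^N$ there is a unit vector $z$ with $Dz=\lambda_1z$ such that each $X_i(t)$ converges to $z$ or to $-z$.*

*(c) If $\lambda_1>\lambda_2$, then for all $\mu_0$ in a dense $G_\delta$ subset of $\mathcal P(\mathcal S)$ with the narrow topology, the solution of (1.1) converges to a measure of the form in (a).*

## 2 Energy variation

Throughout, $D$ is symmetric, $\lambda:=\lambda_1=\max_k|\lambda_k|>0$, and $z$ is a fixed unit vector with $Dz=\lambda z$. Given $\mu$, put
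$$u(x)=\int e^{x\cdot D\eta}\,d\mu(\eta),\qquad \pi_x(d\eta)=\frac{e^{x\cdot D\eta}}{u(x)}\,\mu(d\eta).$$
We write $\mathbb E_x$ and $\operatorname{Var}_x$ for mean and variance under the attention distribution $\pi_x$. We also set
$$\langle f\rangle=\iint f(x,y)e^{x\cdot Dy}\,d\mu(x)\,d\mu(y)=\int\mathbb E_x[f(x,\eta)]\,u(x)\,d\mu(x).$$
This bracket is invariant under exchanging $x$ and $y$.

### 2.1 First and second variation

Differentiation shows that $\mu$ is stationary if and only if
$$\mathbb E_x[D\eta]=a(x)\,x\quad\text{on }\operatorname{supp}\mu,\qquad a(x):=\mathbb E_x[x\cdot D\eta]\le\lambda,\tag{2.1}$$
and that
$$\mathcal Q(V)=\Big\langle\big(V(x)\cdot Dy+x\cdot DV(y)\big)^2+2V(x)\cdot DV(y)-\big(|V(x)|^2+|V(y)|^2\big)x\cdot Dy\Big\rangle.\tag{2.2}$$
For $v\perp x$ define $\mathsf H_x(v)=a(x)|v|^2-\mathbb E_x[(v\cdot D\eta)^2]$. The next lemma shows that a stable measure cannot put much mass where $\mathsf H_x$ is nearly degenerate.

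**Lemma 2.1.** *Let $D$ be positive semi-definite and $\mu$ stable. Then $\mathsf H_x\ge0$ on $\operatorname{supp}\mu$. Moreover, let $E$ be a Borel set, $v$ a bounded Borel tangent field, and $h$ a Borel function with $h(x)\ge\mathsf H_x(v(x))$ on $E$ and $\inf_Eh>0$. Then for every $y\in\mathcal S$,*
$$\int_E\frac{(v(x)\cdot Dy)^2\,e^{2x\cdot Dy}}{u(x)h(x)}\,d\mu(x)\le e^{y\cdot Dy}.\tag{2.3}$$

*Proof.* The Hilbert-space valued map $\varphi(x)=\bigoplus_{j\ge0}(D^{1/2}x)^{\otimes j}/\sqrt{j!}$ satisfies $\varphi(x)\cdot\varphi(y)=e^{x\cdot Dy}$. With $\Xi=\int\partial_{V(x)}\varphi(x)\,d\mu(x)$, formula (2.2) becomes
$$\tfrac12\mathcal Q(V)=\|\Xi\|^2-\int\mathsf H_x(V(x))\,u(x)\,d\mu(x).\tag{2.4}$$
Localizing $V$ gives $\mathsf H_x\ge0$ almost everywhere, and hence on the support by continuity.

Now take $V=\mathbf 1_E\,v\,(v\cdot Dy)e^{x\cdot Dy}/(uh)$, and let $Z$ be the left-hand side of (2.3). Then $\Xi\cdot\varphi(y)=Z$, while (2.4) gives $\|\Xi\|^2\le Z$. By the Cauchy–Schwarz inequality, $Z^2\le e^{y\cdot Dy}Z$. ∎

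### 2.2 Variation along meridians

Write $x=\cos\theta\,z+\sin\theta\,\omega$ and $y=\cos\theta'\,z+\sin\theta'\,\omega'$, with $\theta,\theta'\in[0,\pi]$ and unit vectors $\omega,\omega'\perp z$. Set
$$A=\theta-\theta',\quad B=\theta+\theta',\quad p=\tfrac12(\lambda+\omega\cdot D\omega'),\quad q=\tfrac12(\lambda-\omega\cdot D\omega').$$
Then $p,q\ge0$, $p+q=\lambda$, and $x\cdot Dy=p\cos A+q\cos B$. We further abbreviate
$$s=\sin^2\theta+\sin^2\theta',\qquad m=\sin\theta\sin\theta',\qquad U=p\sin^2A+q\sin^2B.$$
These quantities satisfy
$$s=1-\cos A\cos B\ge2m,\qquad\cos A-\cos B=2m.\tag{2.5}$$

Let $\Phi$ be smooth with $\Phi(0)=\Phi(\pi)=0$. The field $V=\Phi(\theta)\partial_\theta$ moves $\theta$ to $\theta+\tau\Phi(\theta)$ and fixes $\omega$. At $\tau=0$, the first two derivatives of $e^{x\cdot Dy}$ are $-L_\Phi e^{x\cdot Dy}$ and $Q_\Phi e^{x\cdot Dy}$, where
$$\begin{aligned}
L_\Phi&=p\sin A\,(\Phi(\theta)-\Phi(\theta'))+q\sin B\,(\Phi(\theta)+\Phi(\theta')),\\
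Q_\Phi&=L_\Phi^2-p\cos A\,(\Phi(\theta)-\Phi(\theta'))^2-q\cos B\,(\Phi(\theta)+\Phi(\theta'))^2.
\end{aligned}$$
Both are continuous functions of $(x,y)$, independent of the choice of $\omega,\omega'$ at the poles. Every stable measure satisfies
$$\langle L_\Phi\rangle=0,\qquad\langle Q_\Phi\rangle\le0.\tag{2.6}$$

## 3 Matrices with a spectral gap

Summing second variations over a family of fields is the method of [12]. We use different fields and add a first variation. Let
$$\Phi_1=\sin^2\theta,\qquad\Phi_2=\sin\theta\cos\theta,\qquad I_0=Q_{\Phi_1}+Q_{\Phi_2}+L_{\Phi_2}.$$

**Lemma 3.1.** *We have*
$$\begin{aligned}
I_0&=U^2+4q^2m^2\sin^2B+2m\,(qs-p\sin^2A)\\
&=(U-m)^2+m(2qs-m)+2mq(1+2mq)\sin^2B.
\end{aligned}\tag{3.1}$$

*Proof.* For $\Phi_1$, the difference and the sum of the values at $\theta,\theta'$ are $\sin A\sin B$ and $s$. For $\Phi_2$ they are $\sin A\cos B$ and $\sin B\cos A$. Hence
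$$L_{\Phi_1}=\sin B\,(p\sin^2A+qs),\qquad L_{\Phi_2}=p\sin^2A\cos B+q\sin^2B\cos A.$$
By (2.5), $s+\cos A\cos B=1$ and $s^2+\sin^2B\cos^2A=\sin^2B+4m^2$. This gives
$$L_{\Phi_1}^2+L_{\Phi_2}^2=U^2+4q^2m^2\sin^2B.$$
The remaining terms of $I_0$ add up to
$$-p\cos A\sin^2A-q\cos B\,(\sin^2B+4m^2)+L_{\Phi_2}=2m\big(q(\sin^2B-2m\cos B)-p\sin^2A\big).$$
Since $\sin^2B-2m\cos B=s$, the first line of (3.1) follows. For the second line, substitute $p\sin^2A=U-q\sin^2B$. ∎

The resulting classification does not need $D$ to be semi-definite.

**Theorem 3.2.** *If $\lambda_1-|\lambda_k|\ge\frac12$ for all $k\ge2$, then every stable measure is supported in $\{z,-z\}$.*

*Proof.* The assumption gives $q\ge\frac14$, so $2qs\ge m$. Thus all three terms in the second line of (3.1) are non-negative.

Let $x=y\ne\pm z$, so that $m>0$. If $\sin B\ne0$, the last term is positive. Otherwise $U=0$ and the first term is positive. By continuity, $\langle I_0\rangle>0$ whenever $\operatorname{supp}\mu$ contains a point other than $\pm z$. This contradicts (2.6). ∎

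**Remark 3.3.** The proof treats each pair separately. It therefore applies when $e^{X_i\cdot DX_j}$ in (1.2) is multiplied by any weights $k_{ij}=k_{ji}\ge0$ with $k_{ii}>0$. Together with Section 5.1, it proves Theorem 1.2(b) for all matrices in Theorem 3.2 and all symmetric masks and positional biases, including sliding windows.

**Example 3.4.** Remark 3.3 fails without a gap. Take $n=2$ and $D=\lambda\,\mathrm{Id}$, and let each token attend to itself and to its two neighbors in a cycle. Put $\alpha=2\pi/N$. The regular $N$-gon is a critical point, and its Hessian in angular displacements $v_i$ is a positive multiple of
$$(\lambda\sin^2\alpha-\cos\alpha)\sum_i(v_i-v_{i+1})^2.$$
For large $N$ it is a strict local maximizer up to rotations.

## 4 Matrices with a large leading eigenvalue

In this section $D$ is positive semi-definite and $\lambda$ is large. The letter $C$ denotes absolute constants, and "large" means larger than an absolute constant.

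The harmful contributions to the second variation come from pairs at distance $O(\lambda^{-1/2})$. Stationarity at both ends of such a pair forces $\mathsf H$ to be small in the direction of the pair. Lemma 2.1 then limits the total weight of these pairs.

### 4.1 A pointwise lower bound

Let $M=\lambda\,\mathrm{Id}-D$ and $|x|_M^2=x\cdot Mx$. Define
$$G=\lambda-x\cdot Dy,\qquad r=\lambda|x-y|^2,\qquad\gamma=|x-y|_M^2,\qquad g(x)=\mathbb E_x[G(x,\eta)]=\lambda-a(x).$$
Then $(x-y)\cdot D(x-y)=r-\gamma$. Using $x\cdot Dy\le\lambda|x+y|^2/4$ for the last inequality below, we have
$$2G=(r-\gamma)+|x|_M^2+|y|_M^2,\qquad0\le\gamma\le r\le4G.\tag{4.1}$$
We measure the distant and the close pairs by
$$\rho=\min\Big\{r-\gamma,\ 8+\frac{2(\lambda^2-(x\cdot Dy)^2)}{\lambda}\Big\},\qquad\psi(r)=\min\{4r,(4-2r)_+\},$$
and combine them into
$$\ell=\rho-(\psi(r)+3\gamma)\mathbf 1_{\{G\le2\}}.$$

Fix a Lipschitz function $\chi:[0,1]\to[0,1]$ with $\chi=1$ on $[0,0.98]$ and $\chi=0$ on $[0.99,1]$. Put
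$$W(x)=\tfrac{16}9\sin^2\theta\cos^2\theta\,\chi(\cos^2\theta)^2.$$
Then $W\le\frac49$, the function $\sqrt W$ is Lipschitz, and $W(x)>0$ implies $\sin^2\theta\ge\frac1{100}$. Finally, let
$$F(\theta)=\sin^3\theta\,\big(\tfrac32\cos^5\theta-\tfrac1{30}\cos\theta\big),\qquad I=Q_{\Phi_1}+L_F+\tfrac1{200}I_0.$$

**Proposition 4.1.** *For large $\lambda$ and all $x,y\in\mathcal S$,*
$$I\ge\tfrac1{200}s^2G+W(x)\,\ell.$$

This inequality does not involve $\mu$. Its elementary proof is given in Appendix A. It remains to bound $\langle W(x)\ell\rangle$ from below in terms of
$$\mathcal M:=\langle s^2G\rangle.$$

### 4.2 Two consequences of stationarity

The first lemma says that two nearby points can both be stationary only if their attention distributions have a large variance along the chord joining them. Stationarity at neighboring points is also used on the circle in [13]. The argument with $\tanh$ is familiar from thermodynamic uncertainty relations [8].

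**Lemma 4.2.** *Let $\mu$ be stationary and $x,y\in\operatorname{supp}\mu$. Suppose that $J:=\frac12(a(x)+a(y))|x-y|^2\in(0,2]$. Then $f(\eta)=(x-y)\cdot D\eta$ satisfies*
$$\operatorname{Var}_x(f)+\operatorname{Var}_y(f)\ge2J\,(1-J/5).$$

*Proof.* The function $l=\log(d\pi_x/d\pi_y)$ differs from $f$ by a constant. By (2.1), $\mathbb E_x[l]-\mathbb E_y[l]=J$. Let $\bar\pi=\frac12(\pi_x+\pi_y)$ and $T=\tanh(l/2)$, so that $\pi_x-\pi_y=2T\bar\pi$. Then
$$\int T\,d\bar\pi=0,\qquad J=2\int Tl\,d\bar\pi.$$

Put $\tau=\int T^2d\bar\pi>0$. Since $Tl=2T\operatorname{artanh}T\ge2(T^2+T^4/3)$, Jensen's inequality gives $J\ge4\tau(1+\tau/3)$. Thus $\zeta=J/(4\tau)\ge1$ satisfies $\zeta(\zeta-1)\ge J/12$. For $J\le2$ this implies $\zeta\ge1+J/15$.

By the Cauchy–Schwarz inequality, $J^2\le4\tau\operatorname{Var}_{\bar\pi}(l)$. Therefore
$$\tfrac12\big(\operatorname{Var}_x(f)+\operatorname{Var}_y(f)\big)+\tfrac14J^2=\operatorname{Var}_{\bar\pi}(l)\ge J\zeta\ge J+\tfrac1{15}J^2.$$
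The claim follows because $\frac14-\frac1{15}<\frac15$. ∎

The second lemma says that, on average, close pairs are not separated along directions in which $D$ is much smaller than $\lambda$.

**Lemma 4.3.** *Every stationary measure satisfies $\langle\sin^6\theta\;\gamma\,\mathbf 1_{\{G\le2\}}\rangle\le C\lambda^{-1/2}\mathcal M$.*

*Proof.* Let $\Pi(x)=\min\{1,2/|x|_M\}Mx$, with $\Pi(x)=0$ if $Mx=0$. This is the gradient of a convex function, and $|\Pi(x)\cdot v|\le2|v|_M$ for all $v$. If $G\le2$, then $|x|_M,|y|_M\le2$ by (4.1). Hence
$$(\Pi(x)-\Pi(y))\cdot(x-y)\ge\gamma\,\mathbf 1_{\{G\le2\}}.\tag{4.2}$$

We claim that on $\operatorname{supp}\mu$,
$$\mathbb E_x[\Pi(x)\cdot(x-\eta)]\le4\lambda^{-1/2}g(x).\tag{4.3}$$
If $a(x)\le0$, then $g(x)\ge\lambda$ and the left-hand side is at most $4\sqrt\lambda$. If $a(x)>0$, then (2.1) reads $\lambda_k\mathbb E_x[\eta_k]=a(x)x_k$ in an eigenbasis. It follows that $x_k\mathbb E_x[\eta_k]\ge a(x)x_k^2/\lambda$, since $x_k=0$ whenever $\lambda_k=0$. Thus $\mathbb E_x[Mx\cdot(x-\eta)]\le g(x)|x|_M^2/\lambda$. As $|x|_M\le\sqrt\lambda$, this gives (4.3).

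Multiply (4.2) by $\sin^6\theta$ and exchange $x$ and $y$ in the term containing $\Pi(y)$. The quantity in the lemma is then at most
$$2\big\langle\sin^6\theta\;\Pi(x)\cdot(x-y)\big\rangle+\big\langle(\sin^6\theta'-\sin^6\theta)\,\Pi(x)\cdot(x-y)\big\rangle.$$
By (4.3), the first term is at most $8\lambda^{-1/2}\mathcal M$. By (4.1), the integrand of the second is at most $Cs^2|x-y|\sqrt\gamma\le C\lambda^{-1/2}s^2G$. ∎

### 4.3 The weight of close pairs

**Proposition 4.4.** *For large $\lambda$, every stable measure satisfies $\langle W(x)\ell\rangle\ge-C\lambda^{-1/4}\mathcal M$.*

*Proof.* **Step 1 (choice of a constant).** We fix an absolute $\delta\in(0,10^{-4}]$ such that, with $\bar h(r)=\frac25r+10\sqrt\delta$,
$$(1-2\delta)^2\,r\,e^{-r/2}\Big(\frac2{\bar h(r)}-1\Big)\ge\psi(r)\qquad\text{for }0<r\le2.\tag{4.4}$$
For $r\le\frac15$ we have $\bar h\le0.18$, so the left-hand side exceeds $4r$. For $\delta=0$ the left-hand side equals $(5-r)e^{-r/2}$. Using the tangent to $e^{-r/2}$ at $r=1$,
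$$(5-r)e^{-r/2}\ge0.3\,(5-r)(3-r)>4-2r\qquad\text{on }[0,2].$$
By compactness, (4.4) holds on $[\frac15,2]$ for small $\delta$. Note that $\bar h(r)<1$ for $r\le2$.

**Step 2 (removal of exceptional pairs).** Let $\mathcal N$ be the set of pairs in $(\operatorname{supp}\mu)^2$ with
$$0<r<2,\qquad G\le2,\qquad\sin^2\theta,\ \sin^2\theta'\ge\tfrac1{200}.$$
For large $\lambda$, the function $W(x)\psi(r)\mathbf 1_{\{G\le2\}}$ vanishes on $(\operatorname{supp}\mu)^2\setminus\mathcal N$. Let $\mathcal N_0\subset\mathcal N$ consist of the pairs that also satisfy
$$g(x),\ g(y)\le\delta\lambda,\qquad\gamma G\le\delta^2r^2.$$
Both sets are symmetric. On $\mathcal N\setminus\mathcal N_0$, the bound $\psi\le\min\{4,4r\}$ gives
$$\psi\le\frac{4(g(x)+g(y))}{\delta\lambda}+\frac4\delta\sqrt{\gamma G}.$$
We have $\langle\mathbf 1_{\mathcal N}\,g(x)\rangle\le\langle\mathbf 1_{\{\sin^2\theta\ge1/200\}}G\rangle\le C\mathcal M$. Lemma 4.3 and the Cauchy–Schwarz inequality give $\langle\mathbf 1_{\mathcal N}\sqrt{\gamma G}\rangle\le C\lambda^{-1/4}\mathcal M$. Moreover, on $\mathcal N$,
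$$\big|W(x)-\sqrt{W(x)W(y)}\big|\,\psi\le C\lambda^{-1/2}s^2G.$$
Lemma 4.3 also controls the term $3\gamma$ in $\ell$. It therefore suffices to prove
$$\big\langle\sqrt{W(x)W(y)}\,\psi(r)\,\mathbf 1_{\mathcal N_0}\big\rangle\le\langle W(x)\rho\rangle.\tag{4.5}$$

**Step 3 (estimates for one pair).** For $(x,y)\in\mathcal N_0$ define
$$v_{xy}=P_x^\perp\frac{y-x}{|y-x|}=\frac{y-x}{|y-x|}+\frac{|y-x|}2\,x,$$
$$\sigma_{xy}^2=\frac{\operatorname{Var}_x(v_{xy}\cdot D\eta)}\lambda,\qquad h_{xy}=1-\sigma_{xy}^2+\delta.$$
Since $\mathbb E_x[v_{xy}\cdot D\eta]=0$, Lemma 2.1 gives $0\le\mathsf H_x(v_{xy})\le\lambda(1-\sigma_{xy}^2)$. Hence $\sigma_{xy}\le1$, $h_{xy}\ge\delta$ and $\mathsf H_x(v_{xy})\le\lambda h_{xy}$. We claim that
$$h_{xy}+h_{yx}\le\bar h(r),\qquad(v_{xy}\cdot Dy)^2\ge(1-2\delta)^2\lambda r,\qquad\mathbb E_x[\rho(x,\eta)]\ge1-h_{xy}.\tag{4.6}$$

For the first claim, $0\le G\le2\lambda$ gives $\operatorname{Var}_x(x\cdot D\eta)\le2\lambda g(x)\le2\delta\lambda^2$. By the formula for $v_{xy}$ and $r<2$, the function $f$ of Lemma 4.2 satisfies
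$$\sqrt{\operatorname{Var}_x(f)/r}\le\sigma_{xy}+\sqrt\delta.$$
The same holds with $x$ and $y$ exchanged. Since $(1-\delta)r\le J\le r$, Lemma 4.2 yields
$$\sigma_{xy}^2+\sigma_{yx}^2+6\sqrt\delta\ge2(1-\delta)(1-r/5),$$
which implies the first claim.

For the second claim, we have
$$|y-x|\,v_{xy}\cdot Dy=r\Big(1-\frac r{4\lambda}\Big)-(y-x)\cdot My-\frac r{2\lambda}\,x\cdot My.$$
By (4.1), $|(y-x)\cdot My|\le\sqrt{2\gamma G}\le\sqrt2\,\delta r$ and $|x\cdot My|\le4$. The right-hand side is thus at least $(1-2\delta)r$ when $\lambda\ge5/\delta$.

For the third claim, write $v=v_{xy}$. The square $(v\cdot D(\eta-x))^2$ is at most $\lambda\,(\eta-x)\cdot D(\eta-x)$. Since $v\perp x$, we also have
$$(v\cdot D\eta)^2\le\lambda^2-(x\cdot D\eta)^2,\qquad(v\cdot Dx)^2=(v\cdot Mx)^2\le4\lambda.$$
Hence $(v\cdot D(\eta-x))^2\le\lambda\rho(x,\eta)$, and so $\sigma_{xy}^2\le\mathbb E_x[\rho(x,\eta)]$.

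**Step 4 (summation).** For fixed $y$, apply (2.3) with $E=\{x:(x,y)\in\mathcal N_0\}$, $v(x)=v_{xy}$ and $h(x)=\lambda h_{xy}$. Multiply by $W(y)\,\mathbb E_y[\rho(y,\eta)]\,u(y)e^{-y\cdot Dy}$ and integrate against $d\mu(y)$. By (4.6),
$$\Big\langle\mathbf 1_{\mathcal N_0}W(y)\,\frac{u(y)}{u(x)}\,e^{x\cdot Dy-y\cdot Dy}\,(1-2\delta)^2r\,\frac{1-h_{yx}}{h_{xy}}\Big\rangle\le\langle W(x)\rho\rangle.$$
Average the integrand with its image under $x\leftrightarrow y$, and bound the arithmetic mean from below by the geometric mean. The ratios of $u$ cancel, and the exponentials give $e^{-(r-\gamma)/2}\ge e^{-r/2}$. Finally, since $h_{xy}+h_{yx}\le\bar h<1$,
$$\frac{(1-h_{xy})(1-h_{yx})}{h_{xy}h_{yx}}=1+\frac{1-h_{xy}-h_{yx}}{h_{xy}h_{yx}}\ge1+\frac{4(1-\bar h)}{\bar h^2}=\Big(\frac2{\bar h}-1\Big)^2.$$
Now (4.4) gives (4.5). ∎

### 4.4 Classification of stable measures

*Proof of Theorem 1.2(a).* If $\lambda_1-\lambda_2\ge\frac12$, we apply Theorem 3.2. Otherwise $\lambda\ge\Lambda$, and (2.6) together with Propositions 4.1 and 4.4 gives
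$$0\ge\langle I\rangle\ge\big(\tfrac1{200}-C\lambda^{-1/4}\big)\mathcal M.$$
For $\Lambda$ large enough, this forces $s^2G=0$ on $(\operatorname{supp}\mu)^2$.

If the support is contained in $\{z,-z\}$, we are done. If it contains a point $x\ne\pm z$, then $G(x,y)=0$ for all $y\in\operatorname{supp}\mu$. By (4.1), $y=x$ and $Mx=0$. Thus $\mu$ is a Dirac measure at a leading eigenvector. ∎

## 5 Large-time behavior

### 5.1 Finitely many tokens

We use two classical facts about the gradient ascent flow of a real-analytic function on a compact real-analytic Riemannian manifold.

* Every trajectory converges to a critical point [11].
* The initial points whose limit has a Hessian with a positive eigenvalue form a null set. This is a consequence of the center-stable manifold theorem [14, Theorem III.7].

They are used in the same way in [4, 7].

*Proof of Theorem 1.2(b).* We allow arbitrary masses $m_i>0$ with sum one. For $\mu=\sum_im_i\delta_{X_i}$, equation (1.1) is the gradient ascent flow of $\frac12\mathcal E$ on $\mathcal S^N$ for the analytic metric $\sum_im_iu(X_i)|v_i|^2$. Hence almost every trajectory converges to a critical point with negative semi-definite Hessian. Testing the Hessian with $(V(X_i))_i$ shows that the limiting measure is stable. Now apply part (a). ∎

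### 5.2 One cluster or two

The local stability of two-cluster states was analyzed in [9]. We include the short computation in the form needed here. Put $\Theta=(\lambda_1-\lambda_2)e^{2\lambda_1}$ and, if $\lambda_1>\lambda_2$,
$$\kappa_*=\frac{\lambda_1\Theta}{(\Theta+\lambda_1)^2-\lambda_2^2}.$$

**Lemma 5.1.** *Let $D$ be positive semi-definite, $0<\kappa<1$ and $\kappa'=1-\kappa$. The measure $\kappa\delta_z+\kappa'\delta_{-z}$ is stable if and only if $\lambda_1>\lambda_2$ and $\kappa\kappa'\ge\kappa_*$. If the last inequality is strict, then $\mathcal Q$ is negative definite.*

*Proof.* By (2.2), the form $\frac12e^{\lambda}\mathcal Q$ splits over the eigendirections $k\ge2$ into $2\times2$ blocks, which increase with $\lambda_k$. The largest block is
$$\begin{pmatrix}\kappa(\kappa'\lambda-\kappa\Theta)&\kappa\kappa'\lambda_2\\ \kappa\kappa'\lambda_2&\kappa'(\kappa\lambda-\kappa'\Theta)\end{pmatrix}.$$
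If $\Theta=0$, its diagonal is positive. Otherwise $\Theta>\lambda-\lambda_2$, and the block is negative on the vector $(1,-1)$. It is then negative semi-definite exactly when its determinant
$$\kappa\kappa'\big[\kappa\kappa'\big((\Theta+\lambda)^2-\lambda_2^2\big)-\lambda\Theta\big]$$
is non-negative, and negative definite when the determinant is positive. ∎

If $\lambda_1>\lambda_2$, then $\mathcal Q$ is also negative definite at $\delta_{\pm z}$. All these strictly stable states are robust under perturbations of the measure.

**Lemma 5.2.** *Let $D$ be positive semi-definite, and let $\mathcal Q$ be negative definite at $\nu=\kappa\delta_z+\kappa'\delta_{-z}$. There is a constant $C_\nu$ such that the following holds for small $\varepsilon>0$. Suppose that $\mu_0\ge(1-\varepsilon)(\kappa\nu_++\kappa'\nu_-)$, where $\nu_\pm$ are probability measures supported within distance $\varepsilon$ of $\pm z$.*

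*Then the 1-Wasserstein distance satisfies $\mathcal W_1(\mu_t,\nu)\le C_\nu\varepsilon$ for all $t\ge0$. If $\mu_0=\kappa\nu_++\kappa'\nu_-$, then $\mu_t\to\nu$.*

*Proof.* We omit a cluster of mass zero. Let $\xi_\pm(t)\in C(\operatorname{supp}\nu_\pm;z^\perp)$ be the components in $z^\perp$ of the characteristics starting in $\operatorname{supp}\nu_\pm$. Let $\bar\xi_\pm$ be their means under $\nu_\pm$. With $a$ and $\pi$ computed from $\nu$, equation (1.1) gives
$$\dot\xi_\pm=-a(\pm z)\,\xi_\pm+D\big(\pi_{\pm z}(\{z\})\bar\xi_++\pi_{\pm z}(\{-z\})\bar\xi_-\big)+O(\|\xi\|_\infty^2+\varepsilon).$$

In the linear part, the means follow a gradient ascent flow of $\mathcal Q$ and decay exponentially. The deviations $\xi_\pm-\bar\xi_\pm$ decay at the rates $a(\pm z)$, which are positive by (2.4). The linear part is thus exponentially stable in the supremum norm, with constants depending only on $\nu$ and $D$.

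Duhamel's formula and a continuity argument give $\|\xi(t)\|_\infty\le C_\nu\varepsilon$ for all $t$, which proves the first claim. In the case of the second claim, the term $O(\varepsilon)$ is absent, so $\xi(t)\to0$. ∎

A direct computation shows that $\kappa_*>\frac14$ if and only if $\lambda_2>\lambda_1\tanh\lambda_1$. Combining this with Theorem 1.2 and the two lemmas, we obtain the following dichotomy.

**Corollary 5.3.** *Let $D$ be as in Theorem 1.2.*

*(a) If $\lambda_2>\lambda_1\tanh\lambda_1$, then for every $N$ almost every solution of (1.2) converges to a single cluster.*

*(b) If $\lambda_2<\lambda_1\tanh\lambda_1$, then each split of the tokens into fractions $\kappa,\kappa'$ with $\kappa\kappa'>\kappa_*$ is reached from an open set of initial data. Splits with $0<\kappa\kappa'<\kappa_*$ are reached only from a null set.*

For large $\lambda_1$, a gap of order $\lambda_1e^{-2\lambda_1}$ thus already ends almost sure convergence to one cluster, while convergence to $\{z,-z\}$ persists.

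### 5.3 The mean-field equation

*Proof of Theorem 1.2(c).* Consider finitely supported measures whose masses have no partial sum $\kappa$ with $\kappa(1-\kappa)=\kappa_*$. By Section 5.1 and Lemma 5.1, for almost every choice of positions the solution converges to some $\nu=\kappa\delta_z+\kappa'\delta_{-z}$ at which $\mathcal Q$ is negative definite. Such initial measures are dense in $\mathcal P(\mathcal S)$.

Fix one of them and an integer $j\ge1$. Choose $\varepsilon$ so small that Lemma 5.2 applies and $C_\nu\varepsilon<1/j$. At some time $T$, all atoms lie within $\varepsilon/2$ of $\pm z$. The solution at time $T$ depends continuously on the initial measure [5]. Hence the hypothesis of Lemma 5.2 holds at time $T$ for a whole neighborhood of initial measures.

We conclude that there is a dense open set $\mathcal O_j$ of initial measures for which
$$\limsup_{t\to\infty}\mathcal W_1(\mu_t,\nu)<1/j$$
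for some $\nu$ supported in $\{z,-z\}$. For $\mu_0\in\bigcap_j\mathcal O_j$, the curve $\mu_t$ is Cauchy as $t\to\infty$, and its limit is supported in $\{z,-z\}$. The intersection is dense by Baire's theorem. ∎

## 6 Conclusion

We have shown that anisotropic self-attention has no stable states other than one cluster or two antipodal clusters on a leading eigenvector, provided that the temperature is low or the spectral gap is at least $1/2$. Table 1 collects the results.

| Property of $D$ | Limit for almost every initial configuration | Reference |
|---|---|---|
| $\lambda_1-\lvert\lambda_k\rvert\ge\frac12$ for all $k\ge2$, any symmetric mask | all tokens at $\pm z$ | Remark 3.3 |
| positive semi-definite, $\lambda_1\ge\Lambda$ | all tokens at $\pm z$ | Theorem 1.2 |
| as in Theorem 1.2, $\lambda_2>\lambda_1\tanh\lambda_1$ | one cluster | Corollary 5.3 |

*Table 1: Large-time limits of (1.2). The vector $z$ is a leading eigenvector of $D$.*

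Our results do not cover all temperatures. Positive semi-definite matrices with both $\lambda_1<\Lambda$ and $\lambda_1-\lambda_2<\frac12$ remain open, apart from the cases treated in the works cited in Section 1. This range contains most of the parameters in the two-cluster experiment of [2]. We expect the classification to hold there as well. We have not computed $\Lambda$, and our proof would give a large value.

Theorem 1.2(c) concerns genericity among all probability measures and does not settle the behavior of generic densities. The repulsive flow, whose equilibrium measure for positive definite $D$ is described in [6], and non-symmetric weights require other methods.

## A Proof of Proposition 4.1

If $s=0$, both sides vanish, so let $s>0$. We have $\sin^2B\le2s$ and
$$s\le(\sin\theta+\sin\theta')^2=(1+\cos A)(1-\cos B).$$
The latter gives
$$s(1-\cos A)\le2\sin^2A,\qquad s(1+\cos B)\le2\sin^2B.\tag{A.1}$$

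**Step 1 (reduction to nearby pairs).** The function $F$ is odd and $\pi$-periodic, and $|F'|\le C\sin^2\theta$. On an interval of length at most $\pi/2$, the function $|\sin|$ is bounded by the sum of its values at the endpoints. Hence
$$|F(\theta)\mp F(\theta')|\le Cs\,|\sin(\theta\mp\theta')|,\qquad\text{and so}\qquad|L_F|\le CsU.$$
Next,
$$Q_{\Phi_1}=\sin^2B\,(p\sin^2A+qs)^2-p\cos A\sin^2A\sin^2B-qs^2\cos B.\tag{A.2}$$
By (A.1) this is at least $qs^2-2sU$. By (3.1), $I_0\ge U^2-sp\sin^2A\ge U^2-sU$. Altogether,
$$I\ge\tfrac1{200}U^2+qs^2-CsU.$$

On the other side, $G=p(1-\cos A)+q(1-\cos B)$ and (A.1) give $s^2G\le2sU+2qs^2$. Expanding the square shows that
$$\lambda^2-(x\cdot Dy)^2=\lambda U+4pqm^2.$$
Therefore $\ell\le\rho\le8+2U+2qs^2$. Since $W\le\min\{\frac49,Cs^2\}$ and $\frac89+\frac1{100}<\frac9{10}$, we obtain
$$I-\tfrac1{200}s^2G-W\ell\ge\tfrac1{200}U^2-CsU-Cs^2+\tfrac1{10}qs^2.$$
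This is non-negative unless $U\le C_1s$ and $q\le C_1$, for an absolute constant $C_1$. We assume these two bounds from now on.

**Step 2 (expansion).** Put $\epsilon=\lambda^{-1/2}$, $c=\cos\theta$, $S=\sin^2\theta$, and
$$w=p\sin^2A,\qquad b=4qS,\qquad R=w+b.$$
All implied constants below are absolute.

For large $\lambda$ we have $p\ge\lambda/2$, so $\sin^2A\le C\epsilon^2s$. By (A.1), the angle $A$ is small, and therefore $|A|\le C\epsilon\sqrt s$. It follows that
$$\sin\theta'=(1+O(\epsilon))\sqrt S,\qquad A=O(\epsilon\sqrt S),\qquad R\le CS,$$
$$\sin B=(2c+O(\epsilon))\sqrt S,\qquad\cos B=2c^2-1+O(\epsilon).$$
We also have
$$2G=2\lambda(1-\cos A)+4qm=(1+O(\epsilon))R,\qquad w\le\lambda\sin^2A\le r.\tag{A.3}$$

Write $F=\sin^3\theta\,f(c)$ with $f(c)=\frac32c^5-\frac1{30}c$. From (A.2) and the definition of $L_F$,
$$\begin{aligned}
Q_{\Phi_1}&=S\big[c^2(w+R)^2-4c^2w+(1-2c^2)b\big]+O(\epsilon SR),\\
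L_F&=S\big[(3cf(c)-Sf'(c))\,w+cf(c)\,b\big]+O(\epsilon SR).
\end{aligned}$$
Moreover, $I_0\ge-sw\ge-3SR$. With $\upsilon=c^2$, the coefficients of $Sw$ and $Sb$ in $Q_{\Phi_1}+L_F$ are, respectively,
$$\tfrac1{30}+\upsilon\big(12\upsilon^2-\tfrac{15}2\upsilon-\tfrac{62}{15}\big)\qquad\text{and}\qquad1-2\upsilon+\tfrac32\upsilon^3-\tfrac1{30}\upsilon.$$
The quadratic in parentheses has minimum $-\frac{75}{64}-\frac{62}{15}>-\frac{16}3$, and it is positive for $\upsilon\ge0.98$. The second coefficient is at least $\frac19-\frac1{30}>\frac1{30}$ on $[0,1]$. By the choice of $\chi$,
$$I\ge\big(\tfrac1{30}-\tfrac3{200}-C\epsilon\big)SR+\tfrac9{16}W\Big[(w+R)^2-\tfrac{16}3w\Big].$$

**Step 3 (comparison with $\ell$).** Since $(w+R)^2\ge\frac{16}3(w+R)-\frac{64}9$,
$$\tfrac9{16}\Big[(w+R)^2-\tfrac{16}3w\Big]\ge\max\{-3w,\ 3R-4\}.$$
By (A.3) and $s\le2$, we have $\frac1{200}s^2G\le(\frac1{100}+C\epsilon)SR$. Also $W|3R-6G|\le C\epsilon SR$. As $\frac1{30}-\frac3{200}>\frac1{100}$, for large $\lambda$ we obtain
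$$I\ge\tfrac1{200}s^2G+W\max\{-3r,\ 6G-4\}.$$

It remains to show that $\ell\le\max\{-3r,6G-4\}$. Recall from (4.1) that $\rho\le r-\gamma\le2G$. If $G>2$, then $\ell=\rho\le2G\le6G-4$. If $G\le2$, then
$$\ell\le r-\psi(r)-3\gamma\le\max\{-3r,\ 3r-4\}-3\gamma\le\max\{-3r,\ 6G-4\}.$$
This completes the proof. ∎
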